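\documentclass[preprint]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Can}{\mathbb K}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ph}{\varphi}
\newcommand{\es}{\varnothing}
\newcommand{\sG}{\mathsf G}
\newcommand{\bg}{\mathbf g}
\newcommand{\bz}{\mathbf z}
\newcommand{\MA}{\mathrm{MA}_{\om_1}}
\newcommand{\SG}{\mathsf{SG}_{cnw}}
\newcommand{\dom}{\operatorname{dom}}

\newtheorem{assertion}{Statement}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\begin{frontmatter}

\title{Powers of Lindel\"of groups, compact factors and $\R$-factorizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

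\begin{abstract}
For every $n$ with $2\le n\le\om$, a topological group $G$ is constructed in ZFC such that $G^k$ is Lindel\"of for all $k<n$ and $G^n$ is not $\R$-factorizable. Thus the square of an $\R$-factorizable group need not be $\R$-factorizable. Two statements are proved to be independent of ZFC: (1) the product of an $\R$-factorizable group and a compact group is always $\R$-factorizable; (2) every $\R$-factorizable group is pseudo-$\aleph_1$-compact. Consistently, $\R$-factorizability is preserved neither by homeomorphisms nor by continuous homomorphisms.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

A topological group $G$ is \emph{$\R$-factorizable} when each continuous $f\colon G\to\R$ can be written as $h\circ\ph$, with $\ph$ a continuous homomorphism to a separable metrizable group $H$ and $h$ a continuous function on $H$:
\[
\begin{tikzcd}
G \ar[rr,"f"]\ar[rd,"\ph"']&& \R
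\\
& H \ar[ru,"h"']
\end{tikzcd}
\]
All Lindel\"of groups have this property \cite[Theorem 8.1.6]{AT}; the general theory is presented in \cite[Chapter 8]{AT}. Tkachenko asked whether the property is preserved by finite products. Reznichenko \cite{R} and Sipacheva \cite{S} showed that it is not, using pairs of different Lindel\"of groups. Two sharper forms of the question were left open.
\begin{enumerate}
\item[(A)] Must $G\times G$ be $\R$-factorizable if $G$ is? \cite[Question 3]{RS}
\item[(B)] Must $G\times K$ be $\R$-factorizable if $G$ is $\R$-factorizable and $K$ is a compact group? (Tkachenko, see \cite{Pearl})
\end{enumerate}
Question (B) is equivalent to the problem of whether all $\R$-factorizable groups are pseudo-$\aleph_1$-compact \cite[Question 1]{RS}. This paper settles both (A) and (B).

The answer to (A) is negative in ZFC. For each $n$ with $2\le n\le\om$ we construct groups $\sG_1$ and $\sG_2$ whose powers with exponent less than $n$ are Lindel\"of and whose $n$th powers are not $\R$-factorizable. Moreover, (1) for finite $n$, the group $\sG_1^n$ is not pseudo-$\aleph_1$-compact; (2) the group $\sG_2^n$ is separable, is not normal, and has a closed discrete subset of size $2^\om$ (Theorem \ref{t:powers}). For $n=2$ these are the properties of the two products in the main theorem of \cite{R}, now realized by squares.

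Question (B) cannot be decided in ZFC (Theorem \ref{t:compact}). Under Martin's axiom $\MA$ every $\R$-factorizable group is pseudo-$\aleph_1$-compact (Theorem \ref{t:ma}). On the other hand, a ccc forcing adds an $\R$-factorizable group homeomorphic to its own product with an uncountable discrete space (Theorem \ref{t:forcing}). In this model $\R$-factorizability is not preserved by continuous homomorphisms and is not a topological property of groups (Corollary \ref{c:images}). This gives consistent negative answers to Questions 2 and 4 of \cite{RS}. We do not know whether these two questions have counterexamples in ZFC.

The closest earlier work on (B) is that of Reznichenko and Sipacheva \cite{RS}. They proved that an $\R$-factorizable group which is not pseudo-$\aleph_1$-compact would have to be submetrizable and of weight greater than $\om_1$; see also \cite{LRS,Xie}. One factor in Sipacheva's example \cite{S} is second countable and, by its construction, precompact. The first ZFC example of a Lindel\"of group with non-Lindel\"of square is due to Peng and Wu \cite{PW}, who used walks on countable ordinals and also treated higher finite powers.

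Section \ref{sec:powers} uses several known ideas. Obtaining Lindel\"of products from Bernstein-type sets goes back to Michael \cite{Michael} and Przymusi\'nski \cite{Prz}. Following a branch of the Cantor tree determined by an element of a Boolean group comes from the retractions of \cite{GRS}. The two opposite Sorgenfrey topologies and the network argument are taken from \cite{R}. The new ingredient there is a group of coefficients that varies from point to point.

\section{Notation and definitions}
\label{sec:defs}

All spaces are Tychonoff. We write $dc(X)$ for the supremum of the cardinalities of discrete families of nonempty open subsets of $X$. The space $X$ is \emph{pseudo-$\aleph_1$-compact} if $dc(X)\le\om$. A sequence $(x_\al)_{\al<\om_1}$ in $X$ is \emph{left-separated} if $x_\al\notin\overline{\{x_\be:\be<\al\}}$ for all $\al$, and \emph{right-separated} if $x_\al\notin\overline{\{x_\be:\be>\al\}}$ for all $\al$.

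If, in the definition of $\R$-factorizability, $H$ is allowed to be any group with separately continuous multiplication and a countable network, one obtains the weaker property of \emph{$\SG$-factorizability} \cite{R}. Taking diagonal products shows that countably many continuous functions on an $\R$-factorizable group factor through a single homomorphism $\ph$.

A \emph{Boolean group} is a vector space over $\Z_2$, written additively. The topology \emph{generated} by a family of its subgroups is the group topology for which their cosets form a subbase. An \emph{open coset} is a coset of an open subgroup.

Our forcing terminology follows \cite{Kunen}; $q\le p$ means that $q$ is stronger than $p$.

\begin{theorem}[\cite{Jones}]\label{t:jones}
A separable space with a closed discrete subset of size $2^\om$ is not normal.
\end{theorem}

\begin{theorem}[see {\cite[Chapter III]{Kunen}}]\label{t:precal}
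Assume $\MA$. If $p_\al$, $\al<\om_1$, are elements of a ccc poset, then there is an uncountable $A\subset\om_1$ such that any finitely many $p_\al$ with $\al\in A$ have a common lower bound.
\end{theorem}

\begin{theorem}[{\cite[Theorem A]{RS}}]\label{t:rs}
If an $\R$-factorizable group $G$ is not pseudo-$\aleph_1$-compact, then $G\times G$ is not $\R$-factorizable, and some continuous homomorphic image of $G$ is not $\R$-factorizable.
\end{theorem}

\begin{theorem}[{\cite[Proposition 8.1.3]{AT}}]\label{t:narrow}
An $\R$-factorizable group is covered by countably many translates of any neighborhood of the identity.
\end{theorem}

\section{Powers of groups}
\label{sec:powers}

Let $\Can=\{0,1\}^\om$ be the Cantor set with the lexicographic order. The letters $s,t$ denote finite binary sequences, $s\subset x$ means that $s$ is an initial segment of $x$ (possibly $s=x$), and $[s]=\{x\in\Can:s\subset x\}$ is a \emph{cylinder}. For $c\in\Can$ put
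\[
L_c=\{s0: s1\subset c\},\qquad R_c=\{s1: s0\subset c\}.
\]
The cylinders $[t]$ with $t\in L_c$ partition $\{x:x<c\}$, and those with $t\in R_c$ partition $\{x:x>c\}$. Every $s\not\subset c$ has an initial segment in $L_c\cup R_c$.

The following lemma is a variant of a result of \cite{Prz}.

\begin{lemma}\label{l:bernstein}
Let $J\ne\es$ be countable. There is a partition $\{A_j:j\in J\}$ of $\Can$ such that each $A_j$ meets each nonempty perfect set in $2^\om$ points and the following holds. If $I_1,\dots,I_m$ are pairwise disjoint cylinders, $j_1,\dots,j_m\in J$, and a closed set $Z\subset\prod_i I_i$ misses $\prod_i A_{j_i}$, then there is a countable $Y\subset\Can$ such that every point of $Z$ has a coordinate in $Y$.
\end{lemma}

\begin{proof}
Call a closed set $Z\subset\prod_i I_i$ \emph{large} if there is no such $Y$. Let $Z$ be large. A maximal subset of $Z$ on which all coordinate projections are injective is uncountable, so it contains a nonempty set $Z'$ without isolated points. Choose recursively clopen boxes $Q_s$ meeting $Z'$, with diameters tending to $0$, so that $Q_{s0}$ and $Q_{s1}$ lie in $Q_s$ and have disjoint projections on every axis. This scheme yields a subset of $Z$ of size $2^\om$ on which all projections are injective.

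List all tuples $(Z,j_1,\dots,j_m)$ with $Z$ large in a sequence of length $2^\om$, repeating each $2^\om$ times. At each step choose a point of $Z$ none of whose coordinates has been used before, and put its $i$th coordinate into $A_{j_i}$. These coordinates are distinct because the $I_i$ are disjoint. Distribute the unused points arbitrarily. The assertion on perfect sets is the case $m=1$.
\end{proof}

Fix $n$ with $2\le n\le\om$. Let $E$ be the Boolean group with basis $\{e_i:i<n\}$, and let $\mathcal S$ be the set of its finite proper subgroups. Apply Lemma \ref{l:bernstein} to $J=\mathcal S\cup\{E\}$. Put $C=A_E$, and put $E_x=S$ for $x\in A_S$, $S\in J$. Define
\[
G=\bigoplus_{x\in\Can}E_x .
\]
Thus $G$ consists of the finitely supported functions $g\colon\Can\to E$ with $g(x)\in E_x$ for all $x$. We write $v\delta_x$ for the function equal to $v$ at $x$ and to $0$ elsewhere. Put $g[s]=\sum_{x\in[s]}g(x)$, and let $g[s]_i\in\Z_2$ be the coefficient of $e_i$ in $g[s]$. Then $g[s]=g[s0]+g[s1]$, and $g[s]=g(x)$ for all sufficiently long $s\subset x$. Consider the subgroups
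\begin{align*}
V_{s,i}&=\{g\in G: g[s]_i=0\},\\
U^1_c&=\{g\in G: g[t]=0\text{ for all }t\in L_c\cup R_c\},\\
U^2_c&=\{g\in G: g[t]_0=0\text{ for all }t\in L_c,\ \ g[t]_1=0\text{ for all }t\in R_c\}.
\end{align*}
Let $\sG_0$ be $G$ with the topology generated by all the $V_{s,i}$; it is metrizable. For $\varepsilon=1,2$, let $\sG_\varepsilon$ be $G$ with the topology generated by all the $V_{s,i}$ and by the $U_c^\varepsilon$ with $c\in C$. The identity maps $\sG_1\to\sG_2\to\sG_0$ are continuous. The next statement is immediate from the definitions.

\begin{assertion}\label{a:conv}
Let $x_k\to x$ in $\Can$, and let $v$ belong to $E_x$ and to all $E_{x_k}$. Then each $V_{s,i}$, and each of $U^1_c$, $U^2_c$ with $c\ne x$, contains $v\delta_{x_k}+v\delta_x$ for all large $k$.
\end{assertion}

\begin{proposition}\label{p:lind}
The groups $\sG_1^k$ and $\sG_2^k$ are Lindel\"of for $1\le k<n$.
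\end{proposition}

\begin{proof}
It suffices to treat $\sG_1^k$. Identify $G^k$ with $\bigoplus_x E_x^k$. Given $v_1,\dots,v_m\in E^k$ and pairwise disjoint cylinders $I_1,\dots,I_m$, put $X_i=\{x\in I_i:v_i\in E_x^k\}$ and
\[
\Phi\colon\prod_i X_i\to\sG_1^k,\qquad \Phi(x_1,\dots,x_m)=\sum_i v_i\delta_{x_i}.
\]
There are countably many such maps, and their images cover $\sG_1^k$. We show by induction on $m$ that these images are Lindel\"of. For $m=0$ the image is $\{0\}$.

Let $S_i\subset E$ be the subgroup generated by the $k$ components of $v_i$. Since $k<n$, we have $S_i\in\mathcal S$. The set $B=\prod_i(A_{S_i}\cap I_i)$ lies in $\prod_i X_i$, and its points have no coordinates in $C$. By Statement \ref{a:conv}, $\Phi$ is continuous at each point of $B$ for the topology inherited from $\Can^m$. So, given an open cover of the image of $\Phi$, there is an open $W\supset B$ in $\prod_i I_i$ such that countably many members of the cover suffice for $\Phi(W\cap\prod_i X_i)$. Apply Lemma \ref{l:bernstein} to $\prod_i I_i\setminus W$. The rest of the image lies in countably many sets $\Phi(\{x:x_i=y\})$ with $y\in X_i$. Each of them is a translate of the image of a map of the same kind with $m-1$ variables, and so is Lindel\"of.
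\end{proof}

We turn to the $n$th power. For $\bg=(g_i)_{i<n}\in G^n$ put $\bg[s]=(g_i[s])_{i<n}$. Let $w=(e_i)_{i<n}\in E^n$ and, for $c\in\Can$,
\[
Z_c=\{\bg\in G^n:\bg[s]=w\text{ for all }s\subset c\},\qquad Z=\bigcup_{c\in\Can}Z_c .
\]
If $\bg\in Z_c$, then $g_i(c)=e_i$ for all $i<n$, so that $E_c=E$. Hence
\begin{equation}\label{e:C}
Z_c\ne\es\quad\text{only if}\quad c\in C.
\end{equation}
For $c\in C$ the set $Z_c$ contains $\bz_c=(e_i\delta_c)_{i<n}$. Every $\bg\in Z_c$ satisfies $\bg[t]=0$ for $t\in L_c\cup R_c$, so $Z_c$ lies in the open subset
\[
O_c=\{\bg: g_0,g_1\in U_c^2\}
\]
of $\sG_2^n$. For every $\bg\in O_c$ we have
\begin{equation}\label{e:O}
g_0[t]\ne e_0\ \text{ for } t\in L_c,\qquad g_1[t]\ne e_1\ \text{ for } t\in R_c .
\end{equation}

\begin{proposition}\label{p:discrete}
{\rm(1)} If $n$ is finite, then $dc(\sG_1^n)=2^\om$.
{\rm(2)} The group $\sG_2^n$ is separable, has a closed discrete subset of size $2^\om$, and is not normal.
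\end{proposition}

\begin{proof}
The set $\{(\bg,c):\bg\in Z_c\}$ is closed in $\sG_0^n\times\Can$ and $\Can$ is compact, so $Z$ is closed in $\sG_0^n$. By \eqref{e:O}, $O_c$ misses $Z_d$ for $d\ne c$. Hence the family $\{Z_c:c\in C\}$ is discrete in $\sG_2^n$, and therefore in $\sG_1^n$. Also $|C|=|G^n|=2^\om$.

(1) For finite $n$ and $c\in C$, the set $Z_c=\{\bg\in(U_c^1)^n:\bg[\es]=w\}$ is open in $\sG_1^n$.

(2) The set $\{\bz_c:c\in C\}$ is closed and discrete. By Theorem \ref{t:jones}, it remains to show that $\sG_2$ is separable. This group is generated by the countably many sets $\{v\delta_x:x\in A_S\}$, where $v\in S\in\mathcal S$, and $\{e_i\delta_c:c\in C\}$, where $i<n$. By Statement \ref{a:conv}, the sets of the first kind are continuous images of subspaces of $\Can$. For $x,c\in C$ we have $e_i\delta_x+e_i\delta_c\in U^2_c$ if $i=0$ and $x\ge c$, and also if $i\ge1$ and $x\le c$. Together with Statement \ref{a:conv}, this shows that the sets of the second kind are continuous images of subspaces of the Sorgenfrey line. So all these sets are separable, and so is $\sG_2$.
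\end{proof}

\begin{proposition}\label{p:finite}
If $n$ is finite, then $\sG_1^n$ and $\sG_2^n$ are not $\SG$-factorizable.
\end{proposition}

\begin{proof}
Let $w'=(e_0,0,\dots,0)$ and $w''=w+w'$. The sets
\[
B_s=\{\bg:\bg[t]=w\text{ for all }t\subset s,\ \ \bg[s0]=w',\ \ \bg[s1]=w''\}
\]
are clopen in $\sG_0^n$. We claim that they form a locally finite family in $\sG_2^n$.

If $\bg\in Z_c$, then its neighborhood $O_c$ misses every $B_s$ by \eqref{e:O}. Indeed, either $s$ has an initial segment in $L_c\cup R_c$, or $s0\in L_c$, or $s1\in R_c$. If $\bg\notin Z$, then K\"onig's lemma gives $k$ such that every $s$ of length $k$ has an initial segment $t$ with $\bg[t]\ne w$. The neighborhood $\{\bg':\bg'[t]=\bg[t]\text{ for }|t|\le k\}$ of $\bg$ then misses all $B_s$ with $|s|\ge k$. This proves the claim.

So the characteristic function $f$ of $\bigcup_s B_s$ is continuous on $\sG_2^n$ and on $\sG_1^n$. For $c<d$ in $C$ we have
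\[
f(w'\delta_d+w''\delta_d)=0,\qquad f(w'\delta_c+w''\delta_d)=1.
\]
Suppose that $f=h\circ\ph$, where $\ph$ is a homomorphism to a group with separately continuous multiplication and a countable network, and $h$ is continuous. For each $d\in C$ choose a member $N_d$ of the network such that $\ph(w'\delta_d)\in N_d$ and $h(y\,\ph(w''\delta_d))<1$ for all $y\in N_d$. There are $c<d$ with $N_c=N_d$. Then $f(w'\delta_c+w''\delta_d)<1$, a contradiction.
\end{proof}

\begin{proposition}\label{p:omega}
If $n=\om$, then $\sG_1^\om$ and $\sG_2^\om$ are not $\R$-factorizable.
\end{proposition}

\begin{proof}
We work in $\sG_\varepsilon\times\sG_\varepsilon^\om$, which is isomorphic to $\sG_\varepsilon^\om$. Let $Q$ be the perfect set $\{x\in\Can:x(2i)=0\text{ for all }i\}$, and let $\Sigma$ be the set of initial segments of even length of points of $Q$. For $s\in\Sigma$ let $B_s$ consist of the pairs $(b,\bg)\in G\times G^\om$ such that
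\begin{itemize}
\item $b[t]_0=b[t]_1=1$ for all $t\subset s1$;
\item for all $t\subset s$ and $i,j\le|s|$, we have $g_i[t]_j=1$ exactly when $i=j$.
\end{itemize}
These sets are clopen in $\sG_0\times\sG_0^\om$. If $c\in Q$ and $s\in\Sigma$, then $s1\not\subset c$, so $s1$ has an initial segment in $L_c\cup R_c$. Hence
\begin{equation}\label{e:miss}
(U_c^2\times G^\om)\cap B_s=\es\qquad(c\in Q,\ s\in\Sigma).
\end{equation}

Suppose that the family $\{B_s:s\in\Sigma\}$ is not locally finite at a point $(b,\bg)$ of $\sG_2\times\sG_2^\om$. Then, in the metrizable group $\sG_0\times\sG_0^\om$, this point is the limit of a sequence of points taken from sets $B_{s_k}$ with $|s_k|\to\infty$. Passing to a subsequence, we find $c\in Q$ such that each $t\subset c$ is an initial segment of almost all $s_k$. It follows that $\bg\in Z_c$, so $c\in C$ by \eqref{e:C}. It also follows that $b[t]_0=b[t]_1=1$ for all $t\subset c$, so $b\in U_c^2$. Thus $U^2_c\times G^\om$ is a neighborhood of $(b,\bg)$, contrary to \eqref{e:miss}.

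So the characteristic function $f$ of $\bigcup_{s\in\Sigma}B_s$ is continuous on $\sG_\varepsilon\times\sG_\varepsilon^\om$ for $\varepsilon=1,2$. Suppose that $f=h\circ\ph$, where $\ph$ is a continuous homomorphism to a metrizable group $H$ and $h$ is continuous. Fix a countable base at the identity of $H$. The preimage of each of its members contains a set $N\times\{0\}$, where $N$ is a finite intersection of subgroups $V_{s,i}$ and $U^\varepsilon_d$. Only countably many points $d$ occur here. Take $c\in C\cap Q$ different from all of them.

Let $s_k\subset c$ have length $2k$, choose $x_k\in C\cap[s_k1]$, and put $v=e_0+e_1$. By Statement \ref{a:conv}, $\ph(v\delta_{x_k},\bz_c)\to\ph(v\delta_c,\bz_c)$. But $(v\delta_{x_k},\bz_c)\in B_{s_k}$, while $f(v\delta_c,\bz_c)=0$ by \eqref{e:miss}. This contradicts the continuity of $h$.
\end{proof}

Propositions \ref{p:lind}--\ref{p:omega} together give the following theorem.

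\begin{theorem}\label{t:powers}
Let $2\le n\le\om$. There are Boolean topological groups $\sG_1$ and $\sG_2$ such that $\sG_1^k$ and $\sG_2^k$ are Lindel\"of for $1\le k<n$, while $\sG_1^n$ and $\sG_2^n$ are not $\R$-factorizable. In addition:
\begin{enumerate}
\item if $n$ is finite, then $dc(\sG_1^n)=2^\om$, and neither $\sG_1^n$ nor $\sG_2^n$ is $\SG$-factorizable;
\item $\sG_2^n$ is separable, is not normal, and has a closed discrete subset of size $2^\om$.
\end{enumerate}
\end{theorem}

The range of exponents cannot be extended beyond $\om$. If $H^\om$ is $\R$-factorizable, then it is pseudo-$\aleph_1$-compact by Theorem \ref{t:rs}, being isomorphic to its square. When all finite subproducts of a product are pseudo-$\aleph_1$-compact, every continuous real function on it depends on countably many coordinates \cite{NU}. Hence all powers of $H$ are $\R$-factorizable.

\section{$\R$-factorizability and Martin's axiom}
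\label{sec:ma}

In this section $G$ is an arbitrary $\R$-factorizable group, not necessarily Abelian.

\begin{lemma}\label{l:close}
Let $\mathcal F$ be a finite set of continuous real functions on $G$, let $m<\om$, and let $v_{\xi,i},u_{\xi,i}\in G$ for $\xi<\om_1$, $i<m$. There is $\xi$ such that for every $\varepsilon>0$ some $\eta\ne\xi$ satisfies
\[
|f(v_{\zeta,i}u_{\zeta',j})-f(v_{\xi,i}u_{\xi,j})|<\varepsilon
\]
for all $f\in\mathcal F$, $i,j<m$ and $\zeta,\zeta'\in\{\xi,\eta\}$.
\end{lemma}

\begin{proof}
Factor all $f\in\mathcal F$ through one homomorphism $\ph$ to a separable metrizable group $H$. Put $y_\xi=(\ph(v_{\xi,i}),\ph(u_{\xi,i}))_{i<m}$. Since $H^{2m}$ is second countable, there is $\xi$ such that every neighborhood of $y_\xi$ contains some $y_\eta$ with $\eta\ne\xi$. It remains to use the continuity of multiplication in $H$.
\end{proof}

\begin{proposition}\label{p:free}
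Assume $\MA$. Let $(v_\al)_{\al<\om_1}$ be left-separated and $(u_\al)_{\al<\om_1}$ be right-separated in $G$. Then there is no discrete family $(O_\al)_{\al<\om_1}$ of open sets with $v_\al u_\al\in O_\al$ for all $\al$.
\end{proposition}

\begin{proof}
Suppose that there is one. Remove from $O_\al$ the closed sets $v_\al\overline{\{u_\be:\be>\al\}}$ and $\overline{\{v_\be:\be<\al\}}u_\al$, which do not contain $v_\al u_\al$. Then
\begin{equation}\label{e:out}
v_\al u_\be\notin O_\al\cup O_\be\qquad\text{for }\al<\be .
\end{equation}
Choose continuous functions $f_\al\colon G\to[0,1]$ vanishing outside $O_\al$, with $f_\al(v_\al u_\al)=1$. For each $A\subset\om_1$ the function $f_A=\sum_{\al\in A}f_\al$ is continuous. Call $A$ \emph{free} if
\[
\min\{f_A(v_\al u_\be),\,f_A(v_\be u_\al)\}<1/2\qquad\text{for all distinct }\al,\be\in A .
\]
Singletons are free. At each point at most one $f_\ga$ is nonzero, so a set is free if and only if all its finite subsets are free. No uncountable set $A$ is free, by Lemma \ref{l:close} with $m=1$ and $\mathcal F=\{f_A\}$.

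We show that the poset of finite free sets, ordered by reverse inclusion, is ccc. Theorem \ref{t:precal}, applied to the singletons, then gives an uncountable free set, which is a contradiction.

Let $a_\xi$, $\xi<\om_1$, be finite free sets. We may assume that they form a $\Delta$-system with root $r$ and are enumerated without repetitions as $a_\xi=\{a_\xi(i):i<m\}$, each element of $r$ having the same number in all of them. The sets
\[
b_\xi=a_\xi\cup\{\ga: v_\al u_\be\in O_\ga\text{ for some }\al,\be\in a_\xi\}
\]
are finite. We may also assume that they form a $\Delta$-system whose root misses all the sets $a_\xi\setminus r$. Put $A=\bigcup_\xi a_\xi$ and $A_i=\{a_\xi(i):\xi<\om_1\}$. The sets $A_i$ partition $A$. Since $b_\xi\cap A=a_\xi$, we have
\begin{equation}\label{e:same}
f_A(v_\al u_\be)=f_{a_\xi}(v_\al u_\be)\qquad\text{for }\al,\be\in a_\xi .
\end{equation}
Apply Lemma \ref{l:close} to the functions $f_A,f_{A_0},\dots,f_{A_{m-1}}$. We obtain $\xi\ne\eta$ such that, for all $i,j<m$ and $\zeta,\zeta'\in\{\xi,\eta\}$,
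\begin{enumerate}
\item[(i)] if $f_A(v_{a_\xi(i)}u_{a_\xi(j)})<1/2$, then $f_A(v_{a_\zeta(i)}u_{a_{\zeta'}(j)})<1/2$;
\item[(ii)] $f_{A_i}(v_{a_\zeta(i)}u_{a_{\zeta'}(i)})>0$.
\end{enumerate}

We check that $a=a_\xi\cup a_\eta$ is free. Take $\al<\be$ in $a$, with $\al\in A_i$ and $\be\in A_j$. If $i\ne j$, the required inequality follows from the freeness of $a_\xi$, from \eqref{e:same} and (i), and from $f_a\le f_A$. If $i=j$, then $a\cap A_i=\{\al,\be\}$. By (ii), $v_\al u_\be\in O_\ga$ for some $\ga\in A_i$, and $\ga\ne\al,\be$ by \eqref{e:out}. Hence $\ga\notin a$ and $f_a(v_\al u_\be)=0$.
\end{proof}

\begin{theorem}\label{t:ma}
Under $\MA$, every $\R$-factorizable group is pseudo-$\aleph_1$-compact.
\end{theorem}

\begin{proof}
Suppose that $(O_\al)_{\al<\om_1}$ is a discrete family of open subsets of $G$ and $x_\al\in O_\al$. Every uncountable subsequence of $(x_\al)$ is both left-separated and right-separated, and so is its image under any homeomorphism of $G$.

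We claim that for each $\rho<\om_1$ there is a countable ordinal $\rho^*>\rho$ such that
\begin{equation}\label{e:bound}
x_\rho x_\al^{-1}x_\be\notin O_\ga\qquad\text{whenever }\al,\be,\ga>\rho^* .
\end{equation}
Otherwise there are strictly increasing $\om_1$-sequences $(\al_\xi)$, $(\be_\xi)$, $(\ga_\xi)$ with $x_\rho x_{\al_\xi}^{-1}x_{\be_\xi}\in O_{\ga_\xi}$. This contradicts Proposition \ref{p:free} for $v_\xi=x_\rho x_{\al_\xi}^{-1}$ and $u_\xi=x_{\be_\xi}$.

Now choose countable ordinals $\al_\xi,\be_\xi$ so that $\al_\xi^*<\be_\xi<\al_\eta$ for $\xi<\eta<\om_1$, and put
\[
v_\xi=x_{\al_\xi}x_{\be_\xi}^{-1},\qquad u_\xi=x_{\be_\xi}.
\]
Then $v_\xi u_\xi\in O_{\al_\xi}$, and $(u_\xi)$ is right-separated. For $\xi<\eta$, \eqref{e:bound} gives $v_\xi u_\eta\notin O_{\al_\eta}$. So the neighborhood $O_{\al_\eta}u_\eta^{-1}$ of $v_\eta$ contains no $v_\xi$ with $\xi<\eta$. Thus $(v_\xi)$ is left-separated, which again contradicts Proposition \ref{p:free}.
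\end{proof}

\section{$\R$-factorizability and forcing}
\label{sec:forcing}

We first add a group topology with $\om_1$ pairwise disjoint open cosets. We then refine it $\om_2$ times, so that every open set becomes a countable union of open cosets. The main point is that the whole iteration is ccc.

Let $\Gamma$ be the Boolean group of finite subsets of $\om_1$ under symmetric difference. For $a\subset\om_1$, in particular for a countable ordinal $a$, put $\Gamma_a=\{x\in\Gamma:x\subset a\}$. Fix a countably infinite discrete Boolean group $F$ and a nonzero $e\in F$. Let $\Pi$ be the set of homomorphisms from finite subgroups of $\Gamma$ to $F$, and put $C(\pi)=\pi^{-1}(e)$.

\begin{assertion}\label{a:ext}
Let $\pi\in\Pi$ and $x\in\Gamma\setminus\dom\pi$. Extend $\pi$ to $\pi'$ on $\dom\pi+\{0,x\}$ by choosing $\pi'(x)$ outside the subgroup generated by $e$ and the range of $\pi$. Then $C(\pi')=C(\pi)$.
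\end{assertion}

We define posets $P_\lambda$ for $\om_1\le\lambda\le\om_2$, and $P_\lambda$-names $\dot O_\lambda$ for $\om_1\le\lambda<\om_2$, by recursion. A condition in $P_\lambda$ is a finite partial function $p$ from $\lambda$ to $\Pi$ such that
\begin{enumerate}
\item[(P1)] the sets $C(p(\al))$, $\al\in\dom p\cap\om_1$, are pairwise disjoint, and each $C(p(\al))$ misses $\Gamma_\al$;
\item[(P2)] if $\mu\in\dom p\setminus\om_1$, then $p|\mu\in P_\mu$ and $p|\mu\Vdash C(p(\mu))\subset\dot O_\mu$.
\end{enumerate}
Put $q\le p$ if $\dom q\supset\dom p$ and $q(\nu)$ extends $p(\nu)$ for all $\nu\in\dom p$. Let $\om_1\le\mu<\lambda$, $p\in P_\lambda$, and $r\le p|\mu$ in $P_\mu$. Then $r\cup p|[\mu,\lambda)$ is a condition below $p$. So $P_\mu$ is a complete suborder of $P_\lambda$, as in any finite support iteration.

A condition can always be strengthened by placing the homomorphism with domain $\{0\}$ at a new coordinate, or by applying Statement \ref{a:ext} at an old one. Hence a $P_\lambda$-generic filter yields homomorphisms $\pi_\nu\colon\Gamma\to F$ for $\nu<\lambda$. For finite $d\subset\lambda$ put $N_d=\bigcap_{\nu\in d}\ker\pi_\nu$, with $N_\es=\Gamma$. Let $\tau_\lambda$ be the topology generated by these subgroups.

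We take for $\dot O_\lambda$ a name forced to be a $\tau_\lambda$-open set. The choice will be made in the proof of Theorem \ref{t:forcing} and is irrelevant until then. For each $x\in\Gamma$ we also fix a $P_\lambda$-name $\dot d_{\lambda,x}$ for a finite subset of $\lambda$ such that
\[
\Vdash\ \text{if }x\in\dot O_\lambda,\text{ then } x+N_{\dot d_{\lambda,x}}\subset\dot O_\lambda .
\]
Call a condition $p$ \emph{determined} if, for all $\mu\in\dom p\setminus\om_1$ and $x\in C(p(\mu))$, the condition $p|\mu$ decides $\dot d_{\mu,x}$, and the decided value $d^p_{\mu,x}$ is contained in $\dom p$.

\begin{lemma}\label{l:det}
The determined conditions are dense in $P_\lambda$.
\end{lemma}

\begin{proof}
We use induction on $\lambda$. Let $p\in P_\lambda$. If $\dom p\subset\om_1$, then $p$ is determined. Otherwise let $\mu=\max\dom p$. Strengthen $p|\mu$ so that it decides $\dot d_{\mu,x}$ for the finitely many $x\in C(p(\mu))$ and its domain contains the decided values. Then strengthen it to a determined $r\in P_\mu$. The condition $r\cup\{(\mu,p(\mu))\}$ is as required.
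\end{proof}

\begin{proposition}\label{p:ccc}
Each $P_\lambda$ is ccc.
\end{proposition}

\begin{proof}
We use induction on $\lambda$. Let $p_\xi\in P_\lambda$ for $\xi<\om_1$. We shall amalgamate two of these conditions. Doing so puts new elements into the sets $C(\cdot)$, and these elements will be forced into the sets $\dot O_\mu$ by initial parts of finitely many other $p_\xi$.

\medskip\noindent\emph{Step 1. Thinning out.}
By Lemma \ref{l:det} and Statement \ref{a:ext}, we may assume that $p_\xi$ is determined, has domain $D_\xi$, and that all $p_\xi(\nu)$ have the same domain $H_\xi=\Gamma_{a_\xi}$, where $a_\xi$ is finite and contains $D_\xi\cap\om_1$. By the $\Delta$-system lemma we may further assume:
\begin{enumerate}
\item[(a)] the $a_\xi$ have the same size and form a $\Delta$-system with root $a$, and $a<a_\xi\setminus a<a_\eta\setminus a$ elementwise for $\xi<\eta$;
\item[(b)] the $D_\xi$ have the same size and form a $\Delta$-system with root $D$, and $(D_\xi\setminus D)\cap\om_1\subset a_\xi\setminus a$.
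\end{enumerate}
Note that $D\cap\om_1\subset a$. Put $R=\Gamma_a$ and $H(T)=\sum_{\xi\in T}H_\xi$ for $T\subset\om_1$. The increasing bijections $a_\eta\to a_\xi$ induce a homomorphism $s_\xi\colon H(\om_1)\to H_\xi$ which is the identity on $H_\xi$. All the $s_\xi$ have the same kernel $K$, and $s_\xi(x)\in R$ if and only if $x\in R+K$.

The group $F$ is countable. Also, each name $\dot d_{\mu,x}$ with $\mu<\lambda$ has only countably many possible values, because $P_\mu$ is ccc. So we may assume in addition:
\begin{enumerate}
\item[(c)] for all $\xi,\eta$, the increasing bijection $\nu\mapsto\nu'$ from $D_\xi$ to $D_\eta$ fixes $D$ pointwise, maps $D_\xi\cap\om_1$ onto $D_\eta\cap\om_1$, and satisfies $p_\xi(\nu)\circ s_\xi=p_\eta(\nu')\circ s_\eta$;
\item[(d)] for $\mu\in D\setminus\om_1$ and $x\in R\cap C(p_\xi(\mu))$, the set $d^{p_\xi}_{\mu,x}$ does not depend on $\xi$, and hence is contained in $D$.
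\end{enumerate}
List $D\setminus\om_1$ in decreasing order as $\mu_0>\dots>\mu_{k-1}$, where possibly $k=0$.

\medskip\noindent\emph{Step 2. Choosing the auxiliary conditions.}
We construct finite sets $T_0\subset\dots\subset T_k\subset\om$ with $|T_0|=2$, and elements $l_t\in K$ for $t\in T_k$. With
\[
Z_t=(H_t\setminus R)+\{0,l_t\},
\]
they will have the following properties:
\begin{enumerate}
\item[(e)] $l_t\in H(T_j)$ whenever $t\in T_j$;
\item[(f)] if $l_t\ne0$, then $l_t$ contains an ordinal greater than all elements of $a_t$;
\item[(g)] the sets $Z_t$ are pairwise disjoint;
\item[(h)] $H(T_j)\setminus(R+K)\subset\bigcup_{t\in T_{j+1}}Z_t$ for $j<k$.
\end{enumerate}
The indices are used in decreasing order, starting from a large integer $M$. Put $T_0=\{M,M-1\}$ and $l_M=l_{M-1}=0$. Then $Z_M\cap Z_{M-1}=\es$.

Given $T_j$ with $j<k$, repeat the following as long as possible. Pick $x\in H(T_j)\setminus(R+K)$ lying in none of the sets $Z_{t'}$ defined so far, let $t$ be the largest unused integer below $M$, and put $l_t=x+s_t(x)$. When no such $x$ is left, let $T_{j+1}$ be the set of all indices used so far.

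In this step $l_t\in K$. Also $x\in Z_t$, because $s_t(x)\in H_t\setminus R$. So the process stops, (h) holds, and $|T_{j+1}|\le|T_j|+|H_0|^{|T_j|}$. This bound does not depend on $M$, so the indices do not run out if $M$ is large enough. Property (e) is clear. Property (f) follows from (a), since $x\notin R$ and $t<\min T_j$. For (g), note that each element of the new set $Z_t$ either meets $a_t\setminus a$ or lies in $x+R$. An earlier set $Z_{t'}$ has no element meeting $a_t\setminus a$. It also misses $x+R$, since $x\notin Z_{t'}=Z_{t'}+R$.

\medskip\noindent\emph{Step 3. The amalgam.}
Put $\lambda_t=\lambda$ for $t\in T_0$, and $\lambda_t=\mu_j$ for $t\in T_{j+1}\setminus T_j$. Then, for $j<k$ and $t\in T_k$,
\begin{equation}\label{e:cut}
\mu_j<\lambda_t\iff t\in T_j,\qquad \mu_j\le\lambda_t\iff t\in T_{j+1}.
\end{equation}
Define $q$ on $\bigcup_{t\in T_k}(D_t\cap\lambda_t)$ as follows. For $\nu\in D_t\cap\lambda_t$, let $q(\nu)$ be the restriction of $p_t(\nu)\circ s_t$ to the subgroup
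\[
\begin{cases}
H_t+\{0,l_t\}&\text{if }\nu\notin D,\\
H(T_j)&\text{if }\nu=\mu_j,\\
H(T_k)&\text{if }\nu\in D\cap\om_1.
\end{cases}
\]
This is unambiguous by (b) and (c). From (e), \eqref{e:cut} and $l_t\in K$ we get
\begin{equation}\label{e:q}
q(\nu)\supset p_t(\nu)\quad\text{and}\quad q(\nu)(l_t)=0\qquad(t\in T_k,\ \nu\in D_t\cap\lambda_t).
\end{equation}
So if $q$ is a condition, it extends both $p_M$ and $p_{M-1}$, and the proof is complete.

\medskip\noindent\emph{Step 4. Verification of} (P1).
Let $t\in T_k$ and $\al\in D_t\cap\om_1$. Then $\Gamma_\al\cap\dom q(\al)\subset H_t$. For $\al\in D$ this follows from (a), since $\al\in a$; for $\al\notin D$ it follows from (f), since $\al\in a_t$. Hence $C(q(\al))\cap\Gamma_\al=C(p_t(\al))\cap\Gamma_\al=\es$.

Now let $t'\in T_k$ and $\be\in D_{t'}\cap\om_1$ with $\be\ne\al$. Let $\be'\in D_t\cap\om_1$ correspond to $\be$ under (c). The map $s_t$ sends $C(q(\al))$ into $C(p_t(\al))$ and $C(q(\be))$ into $C(p_t(\be'))$. So $C(q(\al))$ and $C(q(\be))$ are disjoint if $\be'\ne\al$. If $\be'=\al$, then $t\ne t'$ and $\al,\be\notin D$. By (a) and (b), $R\subset\Gamma_\al$, so $C(p_t(\al))$ misses $R$. Therefore
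\[
C(q(\al))=C(p_t(\al))+\{0,l_t\}\subset Z_t .
\]
In the same way $C(q(\be))\subset Z_{t'}$, and the two sets are disjoint by (g).

\medskip\noindent\emph{Step 5. Verification of} (P2).
We go through the ordinals $\mu\in\dom q\setminus\om_1$ in increasing order, so $q|\mu\in P_\mu$ is already known. Suppose that $t\in T_k$, $\mu\in D_t$ and $\mu\le\lambda_t$. By \eqref{e:q}, $q|\mu$ extends $p_t|\mu$ and forces $l_t\in N_{D_t\cap\mu}$. Since $p_t$ is determined,
\begin{equation}\label{e:force}
q|\mu\Vdash C(p_t(\mu))+\{0,l_t\}\subset\dot O_\mu .
\end{equation}
For $\mu\notin D$ this is exactly (P2).

Let $\mu=\mu_j$ and $x\in C(q(\mu))$, so that $x\in H(T_j)$. By (c), $s_t(x)\in C(p_t(\mu))$ for every $t$.

If $x\notin R+K$, then (h) gives $t\in T_{j+1}$ with $x\in Z_t$. Then $x\in s_t(x)+\{0,l_t\}$, and $\mu\le\lambda_t$ by \eqref{e:cut}. So $q|\mu\Vdash x\in\dot O_\mu$ by \eqref{e:force}.

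Otherwise $x=y+z$, where $y\in R$ and $z\in K\cap H(T_j)$. Here $y=s_M(x)\in C(p_M(\mu))$. As $q|\mu\le p_M|\mu$, (d) gives $q|\mu\Vdash y+N_{D\cap\mu}\subset\dot O_\mu$. For every $\nu\in D\cap\mu$ the domain of $q(\nu)$ contains $H(T_j)$, and $q(\nu)(z)=0$. So $q|\mu$ forces $z\in N_{D\cap\mu}$, and again $q|\mu\Vdash x\in\dot O_\mu$.
\end{proof}

\begin{theorem}\label{t:forcing}
Assume $2^{\om_1}=\om_2$. In some ccc forcing extension there is a Boolean topological group $\sG_3$ of cardinality $\om_1$ with the following properties.
\begin{enumerate}
\item Every open subset of $\sG_3$ is a countable union of open cosets, and $\sG_3$ is $\R$-factorizable.
\item $\sG_3$ is homeomorphic to the product of $\sG_3$ and a discrete space of cardinality $\om_1$. In particular, $\sG_3$ is not pseudo-$\aleph_1$-compact.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\om_1\le\lambda<\om_2$ we have $|P_\lambda|=\om_1$, so there are at most $\om_2$ nice $P_\lambda$-names $\dot X$ for subsets of $\Gamma\times[\lambda]^{<\om}$. By the usual bookkeeping, we arrange that for every such $\lambda$ and $\dot X$ there is a countably infinite set $J(\dot X)\subset[\lambda,\om_2)$ such that each $\dot O_\mu$ with $\mu\in J(\dot X)$ is a name for
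\[
O(\dot X)=\bigcup\{x+N_d:(x,d)\in\dot X\}.
\]
Force with $P_{\om_2}$. By Proposition \ref{p:ccc}, cardinals are preserved. Let $\sG_3=(\Gamma,\tau_{\om_2})$. By Statement \ref{a:ext} and genericity, the homomorphisms $\pi_\nu$ separate points and have infinite ranges. Thus $\sG_3$ is Hausdorff, all its open subgroups have countable index, and $\ker\pi_0$ has infinite index.

(1) Let $O$ be open. It is a union of at most $\om_1$ sets $x+N_d$. By the ccc, $O$ is the value of $O(\dot X)$ for some $\lambda<\om_2$ and some $P_\lambda$-name $\dot X$ as above. By (P2), $\pi_\mu^{-1}(e)\subset O$ for all $\mu\in J(\dot X)$.

Suppose that $x\ne0$ and $p$ forces $x\in O(\dot X)$. Then $p|\lambda$ forces the same. So we can strengthen $p$ by placing, at some $\mu\in J(\dot X)\setminus\dom p$, the homomorphism on $\{0,x\}$ that sends $x$ to $e$. By genericity,
\[
O\setminus\{0\}=\bigcup_{\mu\in J(\dot X)}\pi_\mu^{-1}(e).
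\]
If $0\in O$, we add one subgroup $N_d\subset O$. Hence $O$ is a countable union of cosets of subgroups $N_d$.

Let $f\colon\sG_3\to\R$ be continuous. Represent in this way the preimages of all open intervals with rational endpoints, and let $I$ be the union of the countably many sets $d$ involved. Put $\ph=(\pi_\nu)_{\nu\in I}\colon\sG_3\to F^I$. Each of these preimages has the form $\ph^{-1}(W)$ with $W$ open. Therefore $f=h\circ\ph$ for a continuous function $h$ on the separable metrizable group $\ph(\sG_3)$.

(2) By (P1), the open sets $C_\al=\pi_\al^{-1}(e)$, $\al<\om_1$, are pairwise disjoint. To see that they are nonempty, take a condition $p$ with $\al\in\dom p$. Choose a countable $\be>\al$ such that $\Gamma_\be$ contains the domains of all $p(\nu)$, and extend $p(\al)$ by sending $\{\be\}$ to $e$. All new elements of $C(p(\al))$ contain $\be$, so the result is a condition.

By (1), $\bigcup_\al C_\al$ contains an open coset $B$ meeting uncountably many $C_\al$. So $B$ is partitioned into $\om_1$ open cosets, namely the nonempty sets $B\cap C_\al$. Give $\om$ the discrete topology, and write $\approx$ for homeomorphism. For every open coset $Y$, the space $\sG_3$ is a topological sum of countably many copies of $Y$, so $Y\times\om\approx\sG_3\times\om$. Moreover, $\sG_3\times\om\approx\sG_3$, because $\sG_3\approx\ker\pi_0\times\om$. Hence $\sG_3\approx B\times\om$, and the latter is a topological sum of $\om_1$ copies of $\sG_3$.
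\end{proof}

\begin{cor}\label{c:images}
It is consistent with ZFC that some $\R$-factorizable group is homeomorphic to a non-$\R$-factorizable group and has a non-$\R$-factorizable continuous homomorphic image.
\end{cor}

\begin{proof}
The group $\sG_3$ is homeomorphic to its product with a discrete group of cardinality $\om_1$. That product is not $\R$-factorizable by Theorem \ref{t:narrow}. The second assertion follows from Theorem \ref{t:rs}.
\end{proof}

\section{Products with compact groups}
\label{sec:compact}

The link between compact factors and pseudo-$\aleph_1$-compactness is known (see \cite[Section 8.5]{AT} and \cite{RS}). We include the short proof.

\begin{proposition}\label{p:compact}
Let $G$ be an $\R$-factorizable group.
\begin{enumerate}
\item If $G$ is pseudo-$\aleph_1$-compact, then $G\times K$ is $\R$-factorizable for every compact group $K$.
\item Otherwise $G\times\Z_2^{\om_1}$ is not $\R$-factorizable.
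\end{enumerate}
\end{proposition}

\begin{proof}
(1) A continuous $f\colon G\times K\to\R$ defines a continuous map $\Psi$ from $G$ to the Banach space $C(K)$. The metric space $\Psi(G)$ is pseudo-$\aleph_1$-compact, so it is separable and embeds in $\R^\om$. Hence $\Psi=\Psi'\circ\ph$, where $\ph$ is a continuous homomorphism onto a separable metrizable group and $\Psi'$ is continuous. The functions in a countable dense subset of $\Psi(G)$ factor through one continuous homomorphism $\psi$ of $K$ onto a compact metrizable group $K'$. So $\Psi(G)$ lies in the closed subspace $C(K')$ of $C(K)$, and $f(x,y)=\Psi'(\ph(x))(\psi(y))$ is the required factorization.

(2) Take a discrete family of open sets $O_\al\ni x_\al$, $\al<\om_1$, and continuous functions $f_\al$ vanishing outside $O_\al$ with $f_\al(x_\al)=1$. The function $f(x,y)=\sum\{f_\al(x):y(\al)=1\}$ is continuous on $G\times\Z_2^{\om_1}$. Let $y_\al$ be the characteristic function of $\{\al\}$. The kernel of a continuous homomorphism from this product to a metrizable group is a $G_\delta$-set, so it contains $(1_G,y_\al)$ for some $\al$. But $f(x_\al,y_\al)=1$ and $f(x_\al,0)=0$, so $f$ does not factor through this homomorphism.
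\end{proof}

\begin{theorem}\label{t:compact}
If ZFC is consistent, then each of the following statements is independent of ZFC.
\begin{enumerate}
\item The product of any $\R$-factorizable group and any compact group is $\R$-factorizable.
\item Every $\R$-factorizable group is pseudo-$\aleph_1$-compact.
\end{enumerate}
\end{theorem}

\begin{proof}
The two statements are equivalent by Proposition \ref{p:compact}. They hold under $\MA$ by Theorem \ref{t:ma}, and they fail in the model of Theorem \ref{t:forcing}. Both $\MA$ and $2^{\om_1}=\om_2$ are consistent relative to ZFC \cite{Kunen}.
\end{proof}

\end{document}
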